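# The Zero-Rate Threshold of Codes Correcting Deletions and Substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a $q$-ary code of positive rate can correct a fraction $\delta$ of deletions together with a fraction $\sigma$ of substitutions, all chosen adversarially. For every $q\ge2$ and every $\delta\le 1/18$, we prove that the supremum of the feasible $\sigma$ is exactly $\frac{q-1-(q+1)\delta}{2q}$. For $q=2$ and for $q\geq5$, the same formula holds up to $\delta=1/14$. The case $\delta=0$ is the classical Plotkin point. The main contribution is the converse, which extracts a good alignment of two codewords from clipped accumulative functions, one for each symbol of the alphabet. Matching codes are obtained by concatenation.

## I. Introduction

Data stored in DNA suffers from deletions and substitutions at the same time, which has motivated the study of $t$-deletion $s$-substitution correcting codes [1], [2]. Sun and Ge [1] partitioned confusable pairs of sequences and applied Varshamov–Tenengolts syndromes to accumulative sequences. Among other results, they obtained $q$-ary single-deletion $s$-substitution correcting codes with $(s+1)(2s+1)\log n+O(1)$ redundant bits. For a fixed total number $k\ge 2$ of errors, redundancy $(2k-1)\log n+O(\log\log n)$ is now known to be achievable [3], and binary codes with redundancy $2k\log n+O(1)$ can be constructed in polynomial time [4].

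These results keep $t$ and $s$ fixed. When errors affect a constant fraction of the symbols, say $t=\lfloor\delta n\rfloor$ and $s=\lfloor\sigma n\rfloor$, the first question is whether a positive rate is possible at all. Let $\sigma_q^*(\delta)$ be the supremum of the values of $\sigma$ for which it is.

The Plotkin bound [5] and the Gilbert–Varshamov bound give $\sigma_q^*(0)=\frac{q-1}{2q}$. For deletions alone, Bukh, Guruswami and Håstad [6] achieved positive rate at every fraction below $1-\frac{2}{q+\sqrt q}$. Guruswami, He and Li [7] showed that the fraction cannot exceed $1-\frac{1+2\cdot10^{-40}}{q}$. For mixed errors, the codes of [6] and the Plotkin bound give
$$1-\frac{2}{q+\sqrt q}\ \le\ \delta+2\sigma^*_q(\delta)\ \le\ 1-\frac1q$$
whenever $\delta$ is smaller than the left side. To our knowledge, no exact value of $\sigma_q^*(\delta)$ has been published for any $q$ and any $\delta>0$ at which positive rate is possible. We determine it on a whole interval, for all alphabets.

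**Theorem I.1.** *Let $q\ge2$. Put $\delta_q=1/18$ if $q\in\{3,4\}$ and $\delta_q=1/14$ otherwise. For $0\le\delta\le\delta_q$,*
$$\sigma_q^*(\delta)=\frac{q-1-(q+1)\delta}{2q}.$$

Thus the threshold is $\frac14-\frac34\delta$ for binary codes and $\frac38-\frac58\delta$ for the DNA alphabet, with no higher-order term in $\delta$. Some restriction on $\delta$ is necessary, although our range is probably not the largest possible (Remark V.2).

The difficulty lies in the converse. A codeword may oscillate at many scales, and these scales may differ from symbol to symbol. For each symbol $c$ we count its occurrences, discount the count quickly when other symbols arrive, and clip it at a chosen height. These functions define a family of fractional alignments of two codewords. The discount is strong enough that every loss caused by an interaction between scales is paid for by a gain from the same interaction. This is why the resulting bound is exact.

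Several ingredients come from earlier work. Selecting two codewords with the same local statistics and averaging over shifts follows [7], and regularity arguments for words go back to [9]. The codes that attain the threshold are the "clean" concatenated codes of [6], built from the periodic words studied in [8]. We extend their analysis to substitutions.

Section II fixes notation. Section III develops the alignment technique, and Section IV applies it to large codes. Section V gives the construction and completes the proof of Theorem I.1. Section VI states what remains open.

## II. Preliminaries

Let $\Sigma_q=\{0,\dots,q-1\}$ and $z^+=\max\{z,0\}$. Constants in $O(\cdot)$ depend only on $q$. For $\boldsymbol x\in\Sigma_q^n$, the ball $\mathcal B_{t,s}(\boldsymbol x)$ consists of the sequences within Hamming distance $s$ of some subsequence of $\boldsymbol x$ of length $n-t$. A code *corrects $t$ deletions and $s$ substitutions* if the balls of its codewords are disjoint.

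Formally, $\sigma^*_q(\delta)$ is the supremum of those $\sigma$ for which, for some $R>0$ and infinitely many $n$, a code in $\Sigma_q^n$ of size at least $2^{Rn}$ corrects $\lfloor\delta n\rfloor$ deletions and $\lfloor\sigma n\rfloor$ substitutions.

An *alignment* of $\boldsymbol x$ and $\boldsymbol y$ is a list of pairs $(i_1,j_1),\dots,(i_N,j_N)$ that is strictly increasing in both coordinates. A pair $(i,j)$ is a *match* if $x_i=y_j$. Throughout, $N$ is the number of pairs and $M$ is the number of matches.

**Lemma II.1.** *For $\boldsymbol x,\boldsymbol y\in\Sigma_q^n$, the balls $\mathcal B_{t,s}(\boldsymbol x)$ and $\mathcal B_{t,s}(\boldsymbol y)$ intersect if and only if some alignment has $N\ge n-t$ and $M\ge n-t-2s$.*

*Proof.* The balls intersect exactly when $\boldsymbol x$ and $\boldsymbol y$ have subsequences of length $n-t$ at Hamming distance at most $2s$. Such subsequences give the required alignment. Conversely, discard pairs from the alignment, mismatches first, until $n-t$ remain. At most $2s$ mismatches are left. ∎

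For $\theta\in[0,1]$, let $V_\theta(\boldsymbol x,\boldsymbol y)$ be the maximum of $(1-\theta)M+\theta N$ over all alignments.

We regard $\boldsymbol x\in\Sigma_q^n$ as the step function $x(u)=x_{\lceil u\rceil}$ on the real interval $(0,n]$, and we ignore sets of measure zero. A *$k$-block* is an interval $((i-1)k,ik]$ with $i$ an integer. For a vector-valued function $F$, the function $F_k$ is obtained by replacing $F$ with its mean on each $k$-block. The mean over the whole domain is written $\operatorname{avg}$.

The following constants are used throughout.

| | $q=2$ | $q\in\{3,4\}$ | $q\ge5$ |
|---|---|---|---|
| $\kappa$ | $3$ | $4$ | $3$ |
| $\nu$ | $1/3$ | $1/3$ | $1/2$ |

Put $\Lambda=\kappa+1$ and $\gamma=2\nu-1/\kappa$. In all cases,
$$\gamma\le\frac{q-1}{q+1},\qquad \delta_q=\frac1{4\Lambda-2}.\tag{1}$$

## III. Alignment Technique

### A. Clipped Accumulative Functions

Read $\boldsymbol a\in\Sigma_q^w$ from left to right while keeping a pile, initially empty. Divide the interval $(i-1,i]$ of position $i$ into $\kappa$ equal *slots*. In each slot, remove from the pile the most recently placed symbol that differs from $a_i$, if there is one. After the last slot, place $a_i$ on the pile.

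Fix real *caps* $d_c\in[0,D]$ for $c\in\Sigma_q$. The *clipped accumulative function* $h_c:[0,w]\to[0,d_c]$ is the continuous function with $h_c(0)=0$ whose slope is

- $1$, where $a(u)=c$ and $h_c(u)<d_c$;
- $-\kappa$, where $u$ is in a slot that removes a symbol $c$ and $h_c(u)>0$;
- $0$, elsewhere.

Let $r_c$ and $f_c$ be the indicators of the first and second cases, so that $h_c'=r_c-\kappa f_c$. Each of $r=\sum_c r_c$ and $\sum_c f_c$ takes values in $\{0,1\}$, and $f_c(u)=1$ implies $a(u)\neq c$.

Reading from right to left defines $\tilde h_c,\tilde r_c,\tilde f_c$ and $\tilde r$ in the same way. Here $\tilde h_c(w)=0$ and $\tilde h_c'=-(\tilde r_c-\kappa\tilde f_c)$.

For a sequence $\boldsymbol x$ whose length is a multiple of $w$, apply these definitions separately on each $w$-block. The *profile* of $\boldsymbol x$ is the function
$$F^{\boldsymbol x}(u)=\big(\mathbf 1[x(u)=c],\ r_c(u),\ \tilde r_c(u)\big)_{c\in\Sigma_q}.$$
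The next theorem says that two sequences whose profiles are close to the same constant align well.

**Theorem III.1.** *Let $m,D,k$ be positive integers such that $w=mD$ divides $k$, and let $L=m^2k$. Let $\boldsymbol\pi=(p_c,\alpha_c,\tilde\alpha_c)_c$ have entries in $[0,1]$, with $\alpha=\sum_c\alpha_c\le1$ and $\tilde\alpha=\sum_c\tilde\alpha_c\le1$. Suppose that, for a common choice of caps, $\boldsymbol x,\boldsymbol y\in\Sigma_q^L$ satisfy*
$$\operatorname{avg}\|F^{\boldsymbol x}_k-\boldsymbol\pi\|_1\le\eta,\qquad \operatorname{avg}\|F^{\boldsymbol y}_k-\boldsymbol\pi\|_1\le\eta .$$
*If $\theta\le\frac1{q+1}$, or if all caps are zero, then*
$$\Big(\Lambda-\frac{\alpha+\tilde\alpha}2\Big)\frac{V_\theta(\boldsymbol x,\boldsymbol y)}L\ \ge\ Q-O(\eta+1/m),$$
*where*
$$Q=(1-\theta)\sum_c\big(\Lambda p_c^2-\alpha_c\tilde\alpha_c\big)+\theta\big(\Lambda-\alpha-\tilde\alpha+\alpha\tilde\alpha\big).$$

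The proof needs two lemmas. The first shows that other symbols are scarce while $h_c$ stays above a given level.

**Lemma III.2.** *Let $\lambda\ge0$, and let $J\subseteq[0,w]$ be a maximal interval on which $h_c>\lambda$. Then*
$$\int_J\mathbf 1[a(u)\ne c]\,du\le\nu\int_J r_c(u)\,du.$$
*The same holds for $\tilde h_c$ and $\tilde r_c$.*

*Proof.* Write $T$ for the left side and $U=\int_Jr_c$. The interval $J$ begins at height $\lambda$, during a position $i_0$ with $a_{i_0}=c$.

Consider a slot that meets $J$ and belongs to a position $i$ with $a_i\ne c$. Since $h_c$ does not increase during this position, the slot begins inside $J$. Every earlier removal of a symbol $c$ within $J$ lowered $h_c$ by exactly $1$. Every occurrence of $c$ among positions $i_0,\dots,i-1$ raised it by at most $1$. As $h_c$ still exceeds $\lambda$, one of these occurrences remains on the pile. Hence the slot removes a symbol that came from one of the positions $i_0,\dots,i-1$.

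Slots that remove a symbol $c$ occupy measure at most $U/\kappa$ in $J$, because $h_c$ cannot fall there by more than it rises. If $q=2$, all the slots under consideration are of this kind, so $T\le U/\kappa$.

If $q\ge3$, each remaining slot removes a symbol other than $c$ whose entire unit interval lies in $J$. There are at most $T$ such symbols. Thus $T\le U/\kappa+T/\kappa$, which gives $T\le U/(\kappa-1)$. In both cases $T\le\nu U$. ∎

### B. A Pair of Blocks

Let $\boldsymbol a,\boldsymbol b\in\Sigma_q^w$. Take $h_c,r_c,f_c$ from $\boldsymbol a$, as functions of $u$. Take $\tilde h_c,\tilde r_c,\tilde f_c$ from $\boldsymbol b$, as functions of $v$. On $[0,w]^2$ define
$$G(u,v)=\sum_c\big(h_c(u)+\tilde h_c(v)-d_c\big)^+,\qquad \omega_c(u,v)=\mathbf 1\big[h_c(u)+\tilde h_c(v)>d_c\big].$$
With $G_u$ and $G_v$ denoting partial derivatives, put
$$X=r-G_u=\sum_c(1-\omega_c)r_c+\kappa\sum_c\omega_cf_c,$$
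$$Y=\tilde r+G_v=\sum_c(1-\omega_c)\tilde r_c+\kappa\sum_c\omega_c\tilde f_c.$$
Each of the four sums takes values in $\{0,1\}$, so $0\le X,Y\le\Lambda$.

The vector field $(\Lambda-Y,\Lambda-X)$ is nonnegative and divergence-free, and its flow lines can be viewed as fractional alignments. It pairs $u$ with $v$ at density $\Lambda-\max\{X,Y\}$. We therefore need upper bounds on $\max\{X,Y\}$.

**Lemma III.3.** *Let $W_c=\iint\omega_cr_c\tilde r_c$ and $W=\sum_cW_c$. Then*
$$\iint\mathbf 1[a(u)=b(v)]\max\{X,Y\}\le\iint\sum_cr_c\tilde r_c-(1-\gamma)W+qDw,\tag2$$
$$\iint\max\{X,Y\}\le\iint(r+\tilde r-r\tilde r)+(1+\gamma)W+qDw.\tag3$$

*Proof.* For fixed $u$, apply Lemma III.2 to $\tilde h_c$ at level $d_c-h_c(u)\ge0$. Multiplying by $r_c(u)$ and integrating gives
$$\iint\omega_cr_c\mathbf 1[b(v)\ne c]\le\nu W_c.\tag4$$
For fixed $v$, we have
$$\int\omega_c(r_c-\kappa f_c)\,du=\big(h_c(w)+\tilde h_c(v)-d_c\big)^+\in[0,D].\tag5$$
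Both statements have counterparts with the two sequences exchanged. They imply
$$\kappa\iint\omega_cf_c\mathbf 1[b(v)\ne c]\le\nu W_c,\qquad \kappa\iint\omega_c\tilde f_c\mathbf 1[a(u)\ne c]\le\nu W_c.\tag6$$
Applying (5) and then its counterpart, and using $\kappa\int\tilde f_c\le\int\tilde r_c\le w$, we get $\kappa^2\iint\omega_cf_c\tilde f_c\ge W_c-2Dw$. Hence
$$\kappa\iint\omega_cf_c\tilde f_c\ge W_c/\kappa-Dw.\tag7$$

To prove (2), suppose that $a(u)=b(v)=c$. If $r_c=1$ and $\tilde r_c=0$, then $h_c>0$ and $\tilde h_c=d_c$ almost everywhere, so $\omega_c=1$. The same holds with the two sides exchanged. Therefore
$$(1-\omega_c)r_c=(1-\omega_c)\tilde r_c=(1-\omega_c)r_c\tilde r_c,$$
and so
$$\max\{X,Y\}\le(1-\omega_c)r_c\tilde r_c+\kappa\sum_{e\ne c}\omega_e\max\{f_e,\tilde f_e\}.$$
Summed over $c$, the first term integrates to $\iint\sum_cr_c\tilde r_c-W$. For the term indexed by $e$, enlarge the domain to $\{a(u)\ne e,\ b(v)\ne e\}$ and write $\max\{f_e,\tilde f_e\}=f_e+\tilde f_e-f_e\tilde f_e$. By (6) and (7), its integral is at most $\gamma W_e+Dw$. This proves (2).

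To prove (3), compare the first sums in $X$ and $Y$ with each other, and likewise the second sums. This gives
$$\min\{X,Y\}\ge\Big(\sum_c(1-\omega_c)r_c\Big)\Big(\sum_c(1-\omega_c)\tilde r_c\Big)+\kappa\sum_c\omega_cf_c\tilde f_c .$$
Considering the cases $a(u)=b(v)$ and $a(u)\ne b(v)$ separately, the product is at least
$$r\tilde r-\sum_c\omega_c\big(r_c\tilde r_c+r_c\mathbf 1[b(v)\ne c]+\tilde r_c\mathbf 1[a(u)\ne c]\big).$$
By (4), its counterpart, and (7),
$$\iint\min\{X,Y\}\ge\iint r\tilde r-(1+\gamma)W-qDw.$$
Finally, (5) and its counterpart give $\iint(X+Y)\le\iint(r+\tilde r)$. Subtracting proves (3). ∎

**Remark III.4.** The quantity $W$ depends on the fine structure of both sequences, and we never estimate it. It increases the number of matches and decreases the number of pairs. The constant $\kappa$ is chosen so that the first effect pays for the second.

### C. Proof of Theorem III.1

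For integers $0\le i,j\le L$, let $\phi(i,j)$ be the value of $V_\theta$ on the prefixes of $\boldsymbol x$ and $\boldsymbol y$ of lengths $i$ and $j$. Cut each unit square along the diagonal from $(i-1,j-1)$ to $(i,j)$, and extend $\phi$ affinely to both triangles.

Appending one symbol changes $V_\theta$ by an amount in $[0,1]$. Appending one symbol to each prefix allows one more pair. Hence
$$0\le\phi_u,\phi_v\le1,\qquad \phi_u+\phi_v\ge\theta+(1-\theta)\mathbf 1[x(u)=y(v)].$$

On the product of a $w$-block of $\boldsymbol x$ and a $w$-block of $\boldsymbol y$, define $G,X,Y$ as above. Then
$$(\Lambda-Y)\phi_u+(\Lambda-X)\phi_v\ge\big(\theta+(1-\theta)\mathbf 1[x(u)=y(v)]\big)\big(\Lambda-\max\{X,Y\}\big).$$
The left side equals
$$(\Lambda-\tilde r)\phi_u+(\Lambda-r)\phi_v+(G_u\phi_v-G_v\phi_u).$$
Both $G$ and $\phi$ are continuous and piecewise affine. By Green's theorem, the last bracket integrates to the boundary integral $\oint G\,d\phi$. Since $0\le G\le qD$, this has absolute value at most $4qDw$.

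Now bound the integral of the right side by Lemma III.3. The coefficient of $W$ is
$$(1-\theta)(1-\gamma)-\theta(1+\gamma)=1-\gamma-2\theta.$$
By (1), it is nonnegative when $\theta\le\frac1{q+1}$. If all caps are zero, then $W=0$. In either case the term can be dropped, and we obtain
$$\begin{aligned}\iint\big[(\Lambda-\tilde r)\phi_u+(\Lambda-r)\phi_v\big]\ \ge\ \iint\Big[&(1-\theta)\Big(\Lambda\mathbf 1[x(u)=y(v)]-\sum_cr_c\tilde r_c\Big)\\&+\theta(\Lambda-r-\tilde r+r\tilde r)-\frac{5q}m\Big].\end{aligned}\tag8$$
By addition, (8) holds over any union of such squares.

Let $I_1,\dots,I_{m^2}$ be the $k$-blocks, and let $S$ be the union of the squares $I_i\times I_j$ with $|i-j|\le m$. Its area is $2mkL(1-O(1/m))$, and each block occurs in at most $2m+1$ squares. Every term on the right of (8) is a sum of products of a function of $u$ and a function of $v$. Its integral over $I_i\times I_j$ therefore depends only on the mean profiles of the two blocks. Over $S$, the right side is at least
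$$2mkL\big(Q-O(\eta+1/m)\big).$$

On the left, we replace $r$ by $\alpha$. The part of $S$ above $I_i$ is a rectangle $I_i\times(v_0,v_1]$, and the change on it is
$$\int_{I_i}(r(u)-\alpha)\big(\phi(u,v_1)-\phi(u,v_0)\big)\,du .$$
The second factor is at most $(2m+1)k$ and varies by at most $k$ on $I_i$. If $\bar r_i$ is the mean of $r$ on $I_i$, the change has absolute value at most $(2m+1)k^2|\bar r_i-\alpha|+k^2$. The total over all $i$ is $2mkL\cdot O(\eta+1/m)$. Treating $\tilde r$ in the same way gives
$$\iint_S\big[(\Lambda-\tilde\alpha)\phi_u+(\Lambda-\alpha)\phi_v\big]\ge2mkL\big(Q-O(\eta+1/m)\big).$$

Exchanging the roles of $\boldsymbol x$ and $\boldsymbol y$ gives the same inequality with $\alpha$ and $\tilde\alpha$ interchanged on the left. The average of the two left sides is $\big(\Lambda-\frac{\alpha+\tilde\alpha}2\big)\iint_S(\phi_u+\phi_v)$.

Along any line on which $u-v$ is constant, the integral of $\phi_u+\phi_v$ with respect to $u$ is at most $\phi(L,L)=V_\theta(\boldsymbol x,\boldsymbol y)$. Since $|u-v|\le(m+1)k$ on $S$,
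$$\iint_S(\phi_u+\phi_v)\le2(m+1)k\,V_\theta(\boldsymbol x,\boldsymbol y).$$
Dividing by $2mkL$ and using $V_\theta\le L$ finishes the proof. ∎

## IV. Alignments in Large Codes

**Theorem IV.1.** *Let $0<\delta\le\delta_q$ and $R,\varepsilon>0$. For all sufficiently large $n$, every $\mathcal C\subseteq\Sigma_q^n$ with $|\mathcal C|\ge2^{Rn}$ contains two distinct sequences that have an alignment with*
$$N\ge(1-\delta)n,\qquad M\ge\Big(\frac{1+\delta}q-\varepsilon\Big)n .$$

To apply Theorem III.1 we must choose the block lengths and the caps. One lemma handles each choice.

**Lemma IV.2.** *Let $F:(0,n]\to[0,1]^H$, and let $\ell_0\mid\ell_1\mid\cdots\mid\ell_J\mid n$. Then $\operatorname{avg}\|F_{\ell_j}-F_{\ell_{j+1}}\|_1\le H/\sqrt J$ for some $j<J$.*

*Proof.* The differences $F_{\ell_j}-F_{\ell_{j+1}}$ are orthogonal, so their mean squared Euclidean norms sum to at most $H$. One of them is at most $H/J$. Apply the Cauchy–Schwarz inequality. ∎

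Write $E^{\boldsymbol x}(u)=(\mathbf 1[x(u)=c])_c$, and let $\mathcal D=\{0,\frac1m,\frac2m,\dots,D\}$.

**Lemma IV.3.** *Let $\rho$ be a positive integer, $D=m\rho$ and $w=mD$. Let $\boldsymbol x\in\Sigma_q^L$ with $w\mid L$, and put $\boldsymbol p=\operatorname{avg}E^{\boldsymbol x}$ and $\eta=\operatorname{avg}\|E^{\boldsymbol x}_\rho-\boldsymbol p\|_1$. If $p_c\le3/4$, then some cap $d_c\in\mathcal D$ satisfies*
$$|\operatorname{avg}(r_c+\tilde r_c)-p_c|=O(\eta+1/m).$$

*Proof.* We first show that $\operatorname{avg}r_c$ is $1$-Lipschitz in the cap $d$. The gap $g=d-h_c$ starts at $d$. An occurrence of $c$ replaces it with $(g-1)^+$, and a removal of $c$ replaces it with $\min\{g+1,d\}$. The pile does not depend on $d$. By induction, the gaps for two caps $d$ and $d'$ differ by at most $|d-d'|$. An occurrence of $c$ contributes $\min\{g,1\}$ to $\int r_c$, which proves the claim.

For $d=0$ we have $r_c=0$. For $d=D$, let $Z$ be the union of those maximal intervals of $\{h_c>0\}$, within the $w$-blocks, on which $h_c$ reaches $D$. Each has length at least $D$, so there are at most $L/D$ of them. Thus all of $Z$, except for measure $2L/m$, consists of whole $\rho$-blocks. It follows that
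$$\int_Z\mathbf 1[x(u)\ne c]\,du\ge|Z|/4-(\eta+1/m)L .$$
Lemma III.2 and $\nu\le1/2$ give $\int_Zr_c\ge|Z|/2-2(\eta+1/m)L$. Outside $Z$ we have $r_c=\mathbf 1[x(u)=c]$. Hence $\operatorname{avg}r_c\ge p_c/2-2(\eta+1/m)$.

The same statements hold for $\tilde r_c$. As $d$ runs through $\mathcal D$, the quantity $\operatorname{avg}(r_c+\tilde r_c)$ starts at $0$, moves in steps of at most $2/m$, and ends at $p_c-4(\eta+1/m)$ or higher. The lemma follows. ∎

*Proof of Theorem IV.1.* Fix $\delta'\in(0,\delta)$ with $\delta-\delta'<\varepsilon$. Let $m$ be a large integer depending only on $q,R,\varepsilon,\delta,\delta'$.

**Step 1: choosing scales.** Put $\rho_0=1$ and $K=m^2q^2$. For $0\le i<K$, define
$$D_i=m\rho_i,\quad w_i=mD_i,\quad H_i=q(2mD_i+3),\quad J_i=m^2H_i^2,\quad \rho_{i+1}=w_im^{2J_i}.$$
These numbers do not depend on $n$. By ignoring fewer than $\rho_K$ final positions, we may assume that $\rho_K\mid n$.

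Let $\boldsymbol x\in\mathcal C$. By Lemma IV.2, some $i<K$ satisfies
$$\operatorname{avg}\|E^{\boldsymbol x}_{\rho_i}-E^{\boldsymbol x}_{\rho_{i+1}}\|_1\le1/m.$$
Write $\rho,D,w,H$ for the parameters with this index. Let $\Phi^{\boldsymbol x}$ be the function with $H$ coordinates that lists $E^{\boldsymbol x}$ together with $r_c$ and $\tilde r_c$, for every symbol $c$ and every cap in $\mathcal D$.

A second use of Lemma IV.2 gives $j<J_i$ such that, with $k=wm^{2j}$ and $L=m^2k$,
$$\operatorname{avg}\|\Phi^{\boldsymbol x}_k-\Phi^{\boldsym x}_L\|_1\le1/m,\qquad \operatorname{avg}\|E^{\boldsymbol x}_\rho-E^{\boldsymbol x}_L\|_1\le2/m.\tag9$$
The second inequality holds because $\rho_i\mid L\mid\rho_{i+1}$ and averaging does not increase the mean $\ell_1$ norm.

**Step 2: choosing two codewords.** Classify each codeword by $(i,j)$ and by the function $\Phi^{\boldsymbol x}_L$, with entries rounded down to multiples of $1/m$. Since $H=O(m^2\rho)$ and $L\ge m^4\rho$, each pair $(i,j)$ gives at most
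$$(m+1)^{Hn/L}=2^{O(n\log m/m^2)}$$
classes. The number of pairs $(i,j)$ does not depend on $n$. For large $m$, and then large $n$, two distinct codewords $\boldsymbol x$ and $\boldsymbol y$ therefore lie in the same class.

For an $L$-block $I$, let $\eta_I$ be $1/m$ plus the sum of the four averages in (9), for $\boldsymbol x$ and for $\boldsymbol y$, taken over $I$ only. The mean of $\eta_I$ over all blocks is at most $7/m$.

**Step 3: aligning one block.** Let $\boldsymbol x_I$ and $\boldsymbol y_I$ be the substrings on $I$. We claim that, for every $\theta\in[0,1]$,
$$\frac{V_\theta(\boldsymbol x_I,\boldsymbol y_I)}L\ge(1-\theta)\frac{1+\delta'}q+\theta(1-\delta')-O(\eta_I).\tag{10}$$
For any caps in $\mathcal D$, the profile hypothesis of Theorem III.1 holds with $\eta=O(\eta_I)$ and with $\boldsymbol\pi$ the mean profile of $\boldsymbol x_I$. Put $P=\sum_cp_c^2\ge1/q$. There are two cases.

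- *Suppose that $\theta>\frac1{q+1}$ or that some $p_c>3/4$.* Take all caps to be zero. Theorem III.1 gives
$$V_\theta/L\ge(1-\theta)P+\theta-O(\eta_I).$$
If $\theta>\frac1{q+1}$, then $\theta\delta'\ge(1-\theta)\delta'/q$. If some $p_c>3/4$, then $P>9/16>(1+\delta')/q$. Either fact implies (10).

- *Suppose that $\theta\le\frac1{q+1}$ and that all $p_c\le3/4$.* Choose the caps by applying Lemma IV.3 to $\boldsymbol x_I$, and put $\Delta_c=(\alpha_c-\tilde\alpha_c)/2$. Up to errors $O(\eta_I)$, we have $\alpha_c=p_c/2+\Delta_c$, $\tilde\alpha_c=p_c/2-\Delta_c$ and $\alpha+\tilde\alpha=1$. To the same accuracy,
$$Q=(1-\theta)\Big(\Lambda-\frac14\Big)P+\theta\Big(\Lambda-\frac34\Big)+(1-\theta)\sum_c\Delta_c^2-\theta\Big(\sum_c\Delta_c\Big)^2 .$$
Since $1-\theta\ge q\theta$, the last two terms have a nonnegative sum by the Cauchy–Schwarz inequality. Dividing by $\Lambda-\frac12$ and using (1), we get
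$$V_\theta/L\ge(1-\theta)\frac{1+\delta_q}q+\theta(1-\delta_q)-O(\eta_I).$$
As $(1-\theta)/q\ge\theta$ and $\delta'\le\delta_q$, this implies (10).

**Step 4: joining the blocks.** Consider the convex hull of the points $(M,N)$ given by alignments of $\boldsymbol x_I$ and $\boldsymbol y_I$. The error in (10) is uniform in $\theta$. By the separating line theorem, some random alignment of these blocks therefore satisfies both
$$\mathbb E M\ge\Big(\frac{1+\delta'}q-O(\eta_I)\Big)L\quad\text{and}\quad \mathbb E N\ge\big(1-\delta'-O(\eta_I)\big)L .$$
Choose these alignments independently and concatenate them. The totals $M$ and $N$ have variance at most $nL$, and $L$ is bounded independently of $n$. By Chebyshev's inequality, some outcome has
$$M\ge\Big(\frac{1+\delta'}q-O(1/m)-o(1)\Big)n,\qquad N\ge\big(1-\delta'-O(1/m)-o(1)\big)n .$$
For large $m$ and $n$, this alignment has the required properties. ∎

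## V. Code Construction

The following codes come from the clean construction of [6]. To handle substitutions, we bound the combined quantity $qM+N$.

**Theorem V.1.** *If $\delta,\sigma\ge0$ and $(q+1)\delta+2q\sigma<q-1$, then there is a family of $q$-ary codes, with rate bounded away from zero, that correct $\lfloor\delta n\rfloor$ deletions and $\lfloor\sigma n\rfloor$ substitutions.*

*Proof.* Fix an integer $B\ge2$ and let $A=8^B$. Given a word in $\{1,\dots,A\}^{\ell}$, at most $4^\ell A^{\ell-\ell/B}$ words have a common subsequence of length at least $\ell/B$ with it. A greedy choice therefore gives an outer code of size at least $2^\ell$ in which all common subsequences of distinct words are shorter than $\ell/B$.

Replace each outer symbol $a$ with the block
$$\boldsymbol z_a=\big(0^{B^a}1^{B^a}\cdots(q-1)^{B^a}\big)^{B^{A-a}},$$
where exponents denote repetition. Each block has length $L=qB^A$. The resulting code has length $n=\ell L$ and size at least $2^{n/L}$.

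Take an alignment of two distinct codewords. Join a block of the first to a block of the second if some aligned pair connects them. This bipartite graph has no crossing edges, so it has at most $2\ell$ edges.

Consider first the edges whose two outer symbols are equal. A matching among them yields a common subsequence of the outer words. By Kőnig's theorem, fewer than $\ell/B$ blocks cover all these edges. They therefore carry at most $n/B$ aligned pairs, which contribute at most $(q+1)n/B$ to $qM+N$.

Now consider an edge with outer symbols $a<b$. Group its aligned pairs according to the run of $\boldsymbol z_b$ that they use. Suppose that a group spans $\ell_1$ positions of this run and $\ell_2$ positions of $\boldsymbol z_a$. It has at most $\ell_1$ pairs. All its matches use one symbol, so there are at most $\ell_2/q+B^a$ of them. Its contribution is thus at most $\ell_1+\ell_2+qB^a$.

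The edge has at most $L/B^b$ groups, and their terms $qB^a$ sum to at most $qL/B$. The spans of all groups, over all edges, are disjoint in each codeword. Altogether,
$$qM+N\le2n+\frac{(3q+1)n}B.$$

If the balls of the two codewords intersected, Lemma II.1 would give an alignment with
$$qM+N\ge\big((q+1)(1-\delta)-2q\sigma\big)n.$$
The coefficient of $n$ exceeds $2$ by hypothesis, so this is impossible when $B$ is large. ∎

*Proof of Theorem I.1.* Theorem V.1 gives the lower bound on $\sigma_q^*(\delta)$. For $\delta=0$, the upper bound is the Plotkin bound.

Let $0<\delta\le\delta_q$ and $\sigma>\frac{q-1-(q+1)\delta}{2q}$. Then $1-\delta-2\sigma=\frac{1+\delta}q-2\varepsilon$ for some $\varepsilon>0$. Fix $R>0$. By Theorem IV.1, every sufficiently long code of size at least $2^{Rn}$ has two distinct codewords with an alignment satisfying
$$N\ge n-\lfloor\delta n\rfloor,\qquad M\ge n-\lfloor\delta n\rfloor-2\lfloor\sigma n\rfloor.$$
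Their balls intersect by Lemma II.1. ∎

**Remark V.2.** By Lemma II.1, a code correcting $t+2s$ deletions also corrects $t$ deletions and $s$ substitutions. The codes of [6] for deletion fractions approaching $1-\frac2{q+\sqrt q}$ therefore exceed the formula of Theorem I.1 when
$$\frac{\sqrt q-1}{\sqrt q+1}<\delta<1-\frac2{q+\sqrt q}.$$
For binary codes, the largest interval $[0,\delta]$ on which the formula holds thus has $1/14\le\delta\le3-2\sqrt2<0.172$.

## VI. Conclusion

For every alphabet, we have determined the largest substitution fraction compatible with positive rate when the deletion fraction is at most $\delta_q$. In this range, each deletion costs exactly $\frac{q+1}{2q}$ of a substitution, and concatenated codes with periodic inner words attain the threshold. The argument does not determine $\sigma_q^*(\delta)$ for $\delta>\delta_q$, nor the point at which the boundary stops being linear. It also leaves open the optimal rate below the threshold.
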